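\documentclass[11pt, reqno]{amsart}

\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\lalg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sym}{S_{\mathrm{YM}}}
\newcommand{\ptl}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
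\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of tightness for 3D Yang--Mills]{A short proof of the tightness criterion for 3D Euclidean Yang--Mills theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Mills heat flow, distributional gauge orbit, tightness, radial gauge}
\subjclass[2020]{81T13, 60B10, 58J35}

\begin{abstract}
Cao and Chatterjee proposed a state space for 3D Euclidean Yang--Mills theories whose points are trajectories of the Yang--Mills heat flow on the torus, modulo gauge. Their main theorem says that a sequence of random trajectories has a weakly convergent subsequence if the Yang--Mills action is tight at every positive time. This article gives a short proof of that theorem, which involves only smooth connections and works for every compact Lie group. The main tools are the scalar maximum principle, an explicit gauge transformation, and the Hahn--Banach theorem. Neither Uhlenbeck's compactness theorem nor the Sobolev theory of the flow is used. We also give a short proof, independent of their companion paper, that the criterion is met by fields resembling the Gaussian free field.
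\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A sample from a three-dimensional Yang--Mills measure is expected to be too rough to have holonomies. Following a proposal of Charalambous and Gross~\cite{CG13}, Cao and Chatterjee~\cite{CC24} represent such a sample by its evolution under the Yang--Mills heat flow, and prove a criterion for the existence of subsequential limits in the resulting space. The purpose of this article is to give an elementary proof of their criterion. We begin by recalling the objects that appear in its statement.

\subsection{Connections and Wilson loop observables}

Let $G \subseteq \mathrm{U}(N)$ be a compact Lie group with Lie algebra $\lalg$, and let $\T = \R^3/\Z^3$. Matrices, and arrays of matrices, are given the Euclidean (Frobenius) norm $|\cdot|$. Write $\cA = C^\infty(\T, \lalg^3)$ for the space of {\it connections} and $\cG = C^\infty(\T, G)$ for the group of {\it gauge transformations}. This group acts on $\cA$ by
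\[
A^\sigma_i := \sigma^{-1} A_i \sigma + \sigma^{-1} \ptl_i \sigma,
\]
so that $(A^\sigma)^{\sigma'} = A^{\sigma \sigma'}$. The orbit of $A$ is denoted by $[A]$. The {\it curvature} $F = F_A$ and the {\it Yang--Mills action} are
\[
F_{ij} := \ptl_i A_j - \ptl_j A_i + [A_i, A_j], \qquad \sym(A) := \int_{\T} |F|^2 \, dx.
\]
The {\it holonomy} of $A$ along a piecewise $C^1$ path $\ell : [0,1] \to \T$ is $h(1) \in G$, where
\begin{equation}\label{eq:holonomy}
h'(s) = h(s) \sum_{i} A_i(\ell(s)) \ell_i'(s), \qquad h(0) = \id.
\end{equation}
If $\ell$ is a loop and $\chi$ is a character of $G$, then $W_{\ell, \chi}(A) := \chi(h(1))$ is called a {\it Wilson loop observable}. Both $\sym$ and $W_{\ell,\chi}$ are constant on orbits, and we regard them also as functions on $\cA/\cG$.

\subsection{Yang--Mills heat flow and distributional gauge orbits}

With the covariant derivative $\nabla_i := \ptl_i + [A_i, \cdot\,]$, the {\it Yang--Mills heat flow} is the equation
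\begin{equation}\label{eq:YM}\tag{YM}
\ptl_t A_i = \sum_{j} \nabla_j F_{ji}, \qquad 1 \le i \le 3.
\end{equation}
R\aa de~\cite{R92} showed that each smooth initial connection gives rise to exactly one smooth solution on $[0,\infty) \times \T$. A time-independent gauge transformation takes solutions to solutions, so the formula $\Phi_t([A(0)]) := [A(t)]$ defines a semigroup on $\cA/\cG$. The space of {\it distributional gauge orbits} of \cite{CC24} is
\[
\cX := \{ X : (0,\infty) \to \cA/\cG \ : \ X(t) = \Phi_{t-s}(X(s)) \text{ whenever } 0 < s < t \}.
\]
It carries the coarsest topology in which all the {\it regularized Wilson loop observables} $W_{\ell,\chi,t}(X) := W_{\ell,\chi}(X(t))$, $t > 0$, are continuous, and the associated Borel $\sigma$-algebra $\cB(\cX)$.

The following lemma recovers the measurability statements \cite[Lemmas 1.4, 1.5 and 1.11]{CC24}. (Numbers refer to the arXiv version.) It is proved in Appendix~\ref{sec:measurability}.

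\begin{lemma}\label{lem:measurability}
\textup{(a)} The functions $W_{\ell,\chi,t}$ generate $\cB(\cX)$. In particular, their joint laws determine a probability measure on $\cX$.

\textup{(b)} The function $X \mapsto \sym(X(t))$ is measurable for every $t > 0$.

\textup{(c)} If $\bA$ is a $\lalg^3$-valued process on $\T$ with smooth sample paths, then $(\Phi_t([\bA]))_{t > 0}$ is an $\cX$-valued random variable.
\end{lemma}

\subsection{The tightness result}

Here is the main theorem of \cite{CC24} (Theorem 1.6 there). In \cite{CC24}, the group is required to be a finite product of tori and groups of the form $\mathrm{U}(n)$, $\mathrm{SU}(n)$, $\mathrm{O}(n)$ or $\mathrm{SO}(2n+1)$. We do not need this restriction.

\begin{theorem}\label{thm:main}
Let $G$ be any compact Lie group, and let $\bX_1, \bX_2, \ldots$ be $\cX$-valued random variables. Assume that the real random variables $\sym(\bX_n(t))$, $n \ge 1$, are tight for each fixed $t > 0$. Then there are integers $n_1 < n_2 < \cdots$ and a probability measure $\mu$ on $(\cX, \cB(\cX))$ such that
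\[
\lim_{k \to \infty} \E f(\bX_{n_k}) = \int_{\cX} f \, d\mu
\]
for every bounded continuous $f : \cX \to \R$.
\end{theorem}

The proof is in Section~\ref{sec:main}. A bound on the action of a single connection gives only weak $H^1$ compactness modulo gauge, and this is the starting point in \cite{CC24}. However, the hypothesis also controls the action at all {\it earlier} positive times. By the maximum principle, this bounds every covariant derivative of the curvature. With so much regularity available, a good gauge can be written down explicitly, and compactness comes from the Arzel\`a--Ascoli theorem. We then lift the laws of the $\bX_n$ to the Polish space of smooth solutions of \eqref{eq:YM} and take the limit there, so that no theory of the quotient space is required.

\begin{remark}
Apart from textbook theorems, the only result quoted in the proof is the existence and uniqueness statement above, which is already needed to define $\cX$. Continuity of the flow in its initial data is never used.
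\end{remark}

\subsection{Tightness for fields resembling the free field}

The second result of \cite{CC24} verifies the hypothesis of Theorem~\ref{thm:main} for a class of random connections modeled on the Gaussian free field. Let $\bA$ be a $\lalg^3$-valued process on $\T$ with smooth sample paths, and let $\bA^a_i$ be the coordinates of $\bA_i$ in a fixed orthonormal basis of $\lalg$. For smooth real $\phi$, put $(\bA^a_i, \phi) := \int \bA^a_i \phi \, dx$. Let $\Pi_L$ be the projection onto the Fourier modes in $[-L, L]^3$, and let $|x|$ be the distance from $x \in \T$ to $0$. Given $C_1, \beta > 0$ and $\alpha \in (5/3, 3)$, consider the following conditions, for all indices and all smooth real test functions.

\begin{enumerate}
\item[(A)] {\it Covariance.} The variables $(\bA^a_i, \phi)$ are square integrable, and
\[
\big|\E[(\bA^a_i, \phi_1)(\bA^b_j, \phi_2)]\big| \le C_1 \iint |\phi_1(x)| \, |\phi_2(y)| \, |x-y|^{\alpha - 3} \, dx \, dy.
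\]
\item[(B)] {\it Tails.} We have $\p(|Z| > u \|Z\|_{L^2(\p)}) \le C_1 e^{-u^\beta / C_1}$ for all $u \ge 0$, both for $Z = (\bA^a_i, \phi)$ and for
\[
Z = \iint \kappa(x,y) \, \Pi_L \bA^a_i(x) \, \Pi_L \bA^b_j(y) \, dx \, dy
\]
with $a \ne b$, $L \ge 0$ and $\kappa \in C^\infty(\T \times \T, \R)$.
\item[(C)] {\it Four-point bound.} If $a \ne b$, $Z_k = (\bA^a_i, \phi_k)$ for $k = 1, 3$, and $Z_k = (\bA^b_j, \phi_k)$ for $k = 2, 4$, then
\[
|\E[Z_1 Z_2 Z_3 Z_4]| \le C_1 \big( |\E[Z_1 Z_3] \, \E[Z_2 Z_4]| + |\E[Z_1 Z_4] \, \E[Z_2 Z_3]| \big).
\]
\end{enumerate}

These conditions are implied by the five assumptions in \cite[Section 1.7]{CC24}: (A) follows from the second and fifth, and (B) and (C) are special cases of the third and fourth. Translation invariance is not needed. The next theorem therefore contains \cite[Theorem 1.12]{CC24}. Its proof is in Section~\ref{sec:second}.

\begin{theorem}\label{thm:gff}
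Suppose that $\bA^1, \bA^2, \ldots$ satisfy \textup{(A)--(C)} with the same constants, and let $\bX_n(t) := \Phi_t([\bA^n])$. Then $\sup_n \E[\sym(\bX_n(t))^p] < \infty$ for all $t > 0$ and $p \ge 1$. In particular, the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

\subsection{Related literature}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one \cite[Section 3 and Appendices A--C]{CC24}. It passes to $H^1$ connections in order to apply Uhlenbeck's compactness theorem~\cite{U82b}. It then proves weak continuity of the flow on orbits by extending the $H^1$ theory of \cite{CG13}, uses Sengupta's theorem~\cite{S94} to show that the orbit space is a Lusin space, and assembles the limit with a Kolmogorov--Bochner extension theorem. The restriction on $G$ comes from \cite{S94}. None of these steps occurs below.

The individual techniques that we use are classical. Sup norm bounds on the curvature in terms of the initial action appear in \cite{CG15}, and bounds on its derivatives in \cite[Section 2]{W04}. We reprove what we need by Schoen's point selection argument~\cite{Sch84} and the Bernstein method, as used by Shi~\cite{Shi89}. Fixing the gauge at one time and then integrating the flow is a standard route to smooth compactness; see Weinkove~\cite[Section 3]{W04}, which is the closest precedent for Proposition~\ref{prop:compact}, and Waldron~\cite{Wa18}. There the gauge is obtained by patching local Coulomb gauges, for which we substitute the explicit construction of Lemma~\ref{lem:gauge}. That lemma combines the radial gauge (see \cite{U82a}), Uhlenbeck's idea of comparing bundles with nearby transition functions \cite[Section 3]{U82b}, and averaging in the spirit of Grove and Karcher~\cite{GK73}. Lifting measures by the Hahn--Banach theorem is also a known device \cite[Section 9.1]{Bog07}. Our contribution is to show that these elementary tools suffice for Theorem~\ref{thm:main}.

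In \cite{CC24}, the second result is deduced from the companion paper~\cite{CC23}. Closely related local existence results and state spaces are in \cite{CCHS24, CM24, CS26}. Section~\ref{sec:second} follows the strategy of \cite{CC23, CCHS24}, which goes back to Bourgain~\cite{Bou96} and Da Prato and Debussche~\cite{DD02}: the first nonlinear term is estimated probabilistically and the remainder deterministically. It is short in part because only an a priori bound for smooth data is required. We do not reprove the construction of the flow from distributional data in those papers, or the construction of the gauge invariant free field in \cite{CC24}.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main} and does not rely on anything that comes after it. Section~\ref{sec:second} proves Theorem~\ref{thm:gff}, and Appendix~\ref{sec:measurability} proves Lemma~\ref{lem:measurability}.

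\section{Proof of the tightness result}\label{sec:main}

After fixing notation, we bound the curvature in Section~\ref{sec:curvature} and choose a gauge in Section~\ref{sec:gauge}. These two steps give compact sets of solutions in Section~\ref{sec:compact}, and the theorem follows in Section~\ref{sec:completing}.

\subsection{Preliminaries}

The letter $C$ denotes a constant that depends only on $G$ and on any parameters indicated, and whose value may vary. The heat kernel of $\T$ is $q_t$, so that $e^{t\Delta} f = q_t * f$, and $q_t \le C t^{-3/2}$ for $0 < t \le 1$.

Call a family of smooth functions on $\T$, $\R^3$ or $(0,\infty) \times \T$ {\it $C^\infty$-bounded} if each partial derivative, including the one of order zero, is bounded on each compact set, uniformly over the family. By the Arzel\`a--Ascoli theorem, such a family is relatively compact in the $C^\infty$ topology, that is, the topology of locally uniform convergence of all derivatives.

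For an array $\omega$ of $\lalg$-valued functions, $\ptl^k \omega$ and $\nabla^k \omega$ denote the arrays of all ordinary and all covariant spatial derivatives of order $k$. Repeated use of $\ptl_i = \nabla_i - [A_i, \cdot\,]$ shows that
\begin{equation}\label{eq:convert}
\ptl^k \omega \text{ is a fixed polynomial in } \nabla^j \omega \ (0 \le j \le k) \text{ and } \ptl^j A \ (0 \le j < k).
\end{equation}
Replacing $A$ by $A^\sigma$ conjugates $\nabla^k F$ by $\sigma$, so $|\nabla^k F|$ is gauge invariant.

\subsection{Curvature bounds along the flow}\label{sec:curvature}

\begin{lemma}\label{lem:curvature}
Let $A$ be a smooth solution of \eqref{eq:YM} on $[0,\infty) \times \T$. Then $\sym(A(t))$ is non-increasing in $t$. If $\sym(A(0)) \le M$, then for all $k \ge 0$ and $\delta \in (0,1]$,
\[
|\nabla^k F| \le C_{k,\delta,M} \quad \text{on } [\delta, \infty) \times \T.
\]
\end{lemma}

\begin{proof}
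We have $\ptl_t F_{ij} = \nabla_i \ptl_t A_j - \nabla_j \ptl_t A_i$. Integrating by parts and using \eqref{eq:YM} gives $\frac{d}{dt} \sym(A(t)) = -4 \int |\ptl_t A|^2 \, dx \le 0$, which is the first claim. Since we may therefore shift time, it is enough to prove the second claim at $t = \delta$.

Let $D := \ptl_t - \sum_l \nabla_l \nabla_l$. From \eqref{eq:YM}, the rule $\nabla_i \nabla_j - \nabla_j \nabla_i = [F_{ij}, \cdot\,]$, and the Bianchi identity $\nabla_i F_{jl} + \nabla_j F_{li} + \nabla_l F_{ij} = 0$, we get
\[
D F_{ij} = 2 \sum_l [F_{il}, F_{lj}], \qquad D \nabla_i \omega = \nabla_i D \omega + 2 \sum_l [F_{il}, \nabla_l \omega].
\]
By induction, each entry of $D \nabla^k F$ is a fixed linear combination of brackets of entries of $\nabla^i F$ and $\nabla^j F$ with $i + j = k$. Hence $f_k := |\nabla^k F|^2$ satisfies
\begin{equation}\label{eq:bochner}
\begin{split}
(\ptl_t - \Delta) f_k &= -2 f_{k+1} + 2 \langle \nabla^k F, D \nabla^k F \rangle \\
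&\le -2 f_{k+1} + C_k \sum_{i + j = k} (f_i f_j f_k)^{1/2}.
\end{split}
\end{equation}

First take $k = 0$. Let $m$ be the maximum of $t^2 f_0$ over $[0,1] \times \T$, attained at $(t_0, x_0)$. It suffices to bound $m$, so assume that $m > 4$. Then $r := f_0(t_0, x_0)^{-1/2}$ is less than $t_0/2$. On $[t_0 - r, t_0] \times \T$, maximality gives $f_0 \le 4 r^{-2}$, and so $(\ptl_t - \Delta) f_0 \le C r^{-1} f_0$ by \eqref{eq:bochner}. The maximum principle now yields
\[
r^{-2} = f_0(t_0, x_0) \le e^{C} \int q_r(x_0 - y) f_0(t_0 - r, y) \, dy \le C M r^{-3/2}.
\]
Thus $m \le r^{-2} \le (CM)^4$. (This is the only step that needs the dimension to be less than four.)

Now let $k \ge 1$. By induction, $f_0, \ldots, f_{k-1}$ are bounded on $[\delta/2, \delta] \times \T$. On this set, \eqref{eq:bochner} gives a constant $c = C_{k,\delta,M}$ such that
\[
(\ptl_t - \Delta) f_k \le c f_k + c, \qquad (\ptl_t - \Delta) f_{k-1} \le -2 f_k + c.
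\]
Consequently $g := (t - \delta/2) f_k + (1 + c) f_{k-1}$ satisfies $(\ptl_t - \Delta) g \le c(2 + c)$. At time $\delta/2$ it equals $(1+c) f_{k-1}$, which is bounded. The maximum principle bounds $g$, and hence $f_k$, at time $\delta$.
\end{proof}

\subsection{Choice of gauge}\label{sec:gauge}

The next lemma turns bounds on the curvature into bounds on the connection. On $\R^3$ this is done by the radial gauge. To return to the torus, we average over integer translations and project back onto $G$.

\begin{lemma}\label{lem:gauge}
Let $\cF \subseteq \cA$ satisfy $\sup_{A \in \cF} \sup_{\T} |\nabla^k F_A| < \infty$ for every $k \ge 0$. Then there are $\sigma_A \in \cG$ such that $\{A^{\sigma_A} : A \in \cF\}$ is $C^\infty$-bounded.
\end{lemma}

\begin{proof}
The functions $u, B, c_m, w, v$ below depend on $A$, and $C^\infty$-boundedness refers to the families obtained as $A$ varies.

{\it Step 1: the radial gauge.} View $A$ as a periodic connection on $\R^3$, and let $u(x)^{-1}$ be its holonomy along the segment from $0$ to $x$. Then $u : \R^3 \to G$ is smooth, and \eqref{eq:holonomy} shows that $B := A^u$ satisfies $\sum_j x_j B_j(x) = 0$. Therefore $\sum_j x_j (F_B)_{ji} = B_i + \sum_j x_j \ptl_j B_i$, which integrates to
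\[
B_i(x) = \sum_j \int_0^1 s x_j (F_B)_{ji}(sx) \, ds.
\]
If the derivatives of $B$ of order less than $k$ are uniformly bounded on a ball centered at $0$, then so are those of $F_B$ of order at most $k$, by \eqref{eq:convert} and the hypothesis. The formula then bounds $\ptl^k B$ on that ball. By induction on $k \ge 0$, $B$ is $C^\infty$-bounded.

For $m \in \Z^3$, let $c_m(x) := u(x)^{-1} u(x + m)$. Since $A$ is periodic, $B(\cdot + m) = B^{c_m}$, that is,
\[
\ptl_i c_m = c_m B_i(\cdot + m) - B_i c_m.
\]
As $c_m$ takes values in the compact set $G$, repeated differentiation of this identity shows that $c_m$ is $C^\infty$-bounded for each $m$.

{\it Step 2: restoring periodicity.} By the tubular neighborhood theorem, there is $\varepsilon > 0$ such that the nearest point projection $P$ onto $G$ is well defined and smooth on a neighborhood of the compact set $U := \{z \in \C^{N \times N} : \dist(z, G) \le \varepsilon\}$. For $g, g' \in G$, the map $z \mapsto g z g'$ is an isometry preserving $G$. So it preserves $U$, and $P(g z g') = g P(z) g'$ for $z \in U$.

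Fix a nonnegative $\psi \in C_c^\infty(\R^3)$ with $\sum_{m \in \Z^3} \psi(\cdot + m) = 1$. Let $J$ be the finite set of $m$ for which $\psi(\cdot + m)$ is not identically zero on $[0,1]^3$. By Step 1 and the Arzel\`a--Ascoli theorem, $\cF$ splits into finitely many classes such that any two members $A, \tilde A$ of a class satisfy
\begin{equation}\label{eq:close}
|c_m - \tilde c_m| \le \varepsilon \quad \text{on } [0,1]^3, \text{ for all } m \in J.
\end{equation}
It suffices to treat one class. Fix one member $\tilde A$ of it, with associated functions $\tilde u$ and $\tilde c_m$. For each $A$ in the class, define
\begin{align*}
w(x) &:= \sum_{m \in \Z^3} \psi(x + m) \, u(x + m) \, \tilde u(x + m)^{-1}, \\
v(x) &:= u(x)^{-1} w(x) \tilde u(x) = \sum_{m \in \Z^3} \psi(x + m) \, c_m(x) \, \tilde c_m(x)^{-1}.
\end{align*}
The function $w$ is periodic, and $v$ is $C^\infty$-bounded by Step 1. By \eqref{eq:close}, $|v - \id| \le \varepsilon$ on $[0,1]^3$. Thus $w = u v \tilde u^{-1}$ takes values in $U$ on $[0,1]^3$, and hence everywhere by periodicity. It follows that $v$ also takes values in $U$ everywhere. We may therefore set
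\[
\sigma_A := P(w) = u \, P(v) \, \tilde u^{-1}.
\]
The first expression shows that $\sigma_A \in \cG$. The second shows that $A^{\sigma_A} = B^{P(v) \tilde u^{-1}}$. This is $C^\infty$-bounded, because $B$ and $v$ are, all derivatives of $P$ are bounded on $U$, and $\tilde u$ does not depend on $A$.
\end{proof}

\subsection{Compact sets of solutions}\label{sec:compact}

Let $\cS$ be the set of smooth solutions of \eqref{eq:YM} on $(0,\infty) \times \T$, with the $C^\infty$ topology. It is a closed subset of a separable Fr\'echet space, and is therefore Polish. Define $\pi : \cS \to \cX$ by $\pi(A)(t) := [A(t)]$.

\begin{lemma}\label{lem:pi}
The map $\pi$ is continuous and surjective.
\end{lemma}

\begin{proof}
Let $h$ and $\tilde h$ solve \eqref{eq:holonomy} for two connections $A$ and $\tilde A$. Differentiating $h \tilde h^{-1}$ gives $|h(1) - \tilde h(1)| \le \operatorname{length}(\ell) \sup |A - \tilde A|$. So each $W_{\ell,\chi,t} \circ \pi$ is continuous, which means that $\pi$ is continuous.

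Given $X \in \cX$, let $A^{(k)}$ be the solution on $[1/k, \infty)$ started at time $1/k$ from a representative of $X(1/k)$. Then $[A^{(k)}(t)] = X(t)$ for $t \ge 1/k$. Applying time-independent gauge transformations to $A^{(2)}, A^{(3)}, \ldots$ in turn, we can arrange that $A^{(k+1)}(1/k) = A^{(k)}(1/k)$ for all $k$. By uniqueness, $A^{(k+1)}$ then extends $A^{(k)}$, and together they define $A \in \cS$ with $\pi(A) = X$.
\end{proof}

\begin{prop}\label{prop:compact}
For any $M_1, M_2, \ldots \in [0,\infty)$, there is a compact set $K \subseteq \cS$ such that
\[
\{X \in \cX : \sym(X(1/l)) \le M_l \text{ for all } l \ge 1\} \subseteq \pi(K).
\]
\end{prop}

\begin{proof}
For each $X$ in the set on the left, choose $A \in \cS$ with $\pi(A) = X$. All bounds below are uniform in $X$. Let $I \subset (0,\infty)$ be any compact interval containing $1$. Lemma~\ref{lem:curvature}, applied from a time $1/l < \min I$, bounds each $\nabla^k F$ on $I \times \T$. By Lemma~\ref{lem:gauge}, after a time-independent gauge transformation of each $A$, the connections $A(1)$ are $C^\infty$-bounded.

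Suppose that $\ptl^j A$ is bounded on $I \times \T$ for all $j < k$. Then \eqref{eq:convert} with $\omega = \nabla F$, together with \eqref{eq:YM}, bounds $\ptl_t \ptl^k A$ there. Integrating from time $1$ bounds $\ptl^k A$. By induction, all spatial derivatives of $A$ are bounded on $I \times \T$. Derivatives involving $t$ are polynomials in these, by \eqref{eq:YM}. So the chosen solutions form a $C^\infty$-bounded family, and we take $K$ to be its closure.
\end{proof}

\subsection{Completing the proof}\label{sec:completing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j, l \ge 1$, use tightness to choose $M_{j,l} \ge 0$ such that $\p(\sym(\bX_n(1/l)) > M_{j,l}) \le 2^{-j-l}$ for all $n$. The event
\[
E_{n,j} := \{\sym(\bX_n(1/l)) \le M_{j,l} \text{ for all } l \ge 1\}
\]
has probability at least $1 - 2^{-j}$. By Proposition~\ref{prop:compact}, there is a compact set $K_j \subseteq \cS$, not depending on $n$, such that $\bX_n \in \pi(K_j)$ on $E_{n,j}$. For each $n$, the events $D_{n,j} := E_{n,j} \setminus \bigcup_{i < j} E_{n,i}$ are disjoint and their probabilities sum to $1$.

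For every bounded continuous $f : \cX \to \R$, we have
\[
\big|\E[f(\bX_n) 1_{D_{n,j}}]\big| \le \p(D_{n,j}) \sup_{K_j} |f \circ \pi|.
\]
Hence $(f \circ \pi)|_{K_j} \mapsto \E[f(\bX_n) 1_{D_{n,j}}]$ is a well-defined linear functional on a subspace of $C(K_j)$, of norm at most $\p(D_{n,j})$. By the Hahn--Banach and Riesz representation theorems, it is given by a signed Borel measure $\nu_{n,j}$ on $K_j$ of total variation at most $\p(D_{n,j})$. Taking $f = 1$ gives $\nu_{n,j}(K_j) = \p(D_{n,j})$, so $\nu_{n,j}$ is nonnegative.

Thus $\nu_n := \sum_j \nu_{n,j}$ is a Borel probability measure on $\cS$, and for all $f$ and $j$ as above,
\[
\int_{\cS} f \circ \pi \, d\nu_n = \E f(\bX_n), \qquad \nu_n(K_1 \cup \cdots \cup K_j) \ge \p(E_{n,j}) \ge 1 - 2^{-j}.
\]
By Prokhorov's theorem on the Polish space $\cS$, some subsequence $\nu_{n_k}$ converges weakly to a probability measure $\nu$. Let $\mu$ be the image of $\nu$ under the continuous map $\pi$. Then
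\[
\E f(\bX_{n_k}) = \int_{\cS} f \circ \pi \, d\nu_{n_k} \longrightarrow \int_{\cS} f \circ \pi \, d\nu = \int_{\cX} f \, d\mu. \qedhere
\]
\end{proof}

\section{Proof of the second result}\label{sec:second}

Let $\bA$ satisfy (A)--(C). Since $\alpha > 5/3$, we can fix $\theta$ and $\gamma$ with
\[
\max\{1/4, (3 - \alpha)/4\} < \theta < \gamma < 1/3.
\]
Distances on $\T$ are less than $1$, so (A) holds with $|x-y|^{-4\theta}$ in place of $|x-y|^{\alpha - 3}$. In this section, constants may also depend on $C_1, \beta, \theta, \gamma$, but not otherwise on $\bA$.

\subsection{Preliminaries}

From the formula for $q_t$ as a periodized Gaussian, we have
\[
q_t(x) \le C \min\{t^{-3/2}, |x|^{-3}\}, \qquad |\ptl^k q_t| \le C t^{-k/2} q_{2t}
\]
for $0 < t \le 4$ and $k \in \{0,1\}$. For $0 < \lambda < 3$, it follows that
\begin{equation}\label{eq:convolution}
\int q_t(x - y) |y|^{-\lambda} \, dy \le C_\lambda \min\{t^{-\lambda/2}, |x|^{-\lambda}\}.
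\end{equation}
Indeed, with $r = \max\{\sqrt t, |x|/2\}$, use $q_t(x - y) \le C r^{-3}$ where $|y| \le r$, and $|y|^{-\lambda} \le r^{-\lambda}$ elsewhere.

Write $\|f\|_\infty$ for the sup norm on $\T$, and $\|f\|_{(t)} := \|f\|_\infty + \sqrt t \, \|\ptl f\|_\infty$. The norm $\|e^{r\Delta} f\|_\infty$ is non-increasing in $r$, and
\begin{equation}\label{eq:smoothing}
\|e^{r\Delta} f\|_{(t)} \le C \sqrt{t/r} \, \|f\|_\infty, \qquad 0 < r \le t \le 1.
\end{equation}

We will use the DeTurck form of the flow (the ZDDS equation of \cite{CC24}), obtained by adding $\nabla_i \dv B$ to the right side of \eqref{eq:YM} for a connection $B$. Explicitly, it reads
\begin{equation}\label{eq:deturck}
\ptl_t B_i = \Delta B_i + Q_i(B, B) + \sum_j [B_j, [B_j, B_i]],
\end{equation}
where $Q_i(B, B') := \sum_j [B_j, 2 \ptl_j B'_i - \ptl_i B'_j]$. This is a semilinear heat equation. For smooth initial data it has a smooth solution on $[0, T^*) \times \T$ for some $T^* > 0$, where either $T^* = \infty$ or the $C^1$ norm of $B(t)$ is unbounded as $t \uparrow T^*$ \cite[Chapter 15, Section 1]{Tay11}. Let $\sigma(t) \in \cG$ solve the ODE $\ptl_t \sigma = -(\dv B) \sigma$ with $\sigma(0) = \id$. Then $\ptl_t (B^\sigma_i) = \sigma^{-1} (\ptl_t B_i - \nabla_i \dv B) \sigma$, so $B^\sigma$ solves \eqref{eq:YM}. Thus
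\begin{equation}\label{eq:same-orbit}
[B(t)] = \Phi_t([B(0)]), \qquad 0 \le t < T^*.
\end{equation}

\subsection{Stochastic estimates}

Define
\[
Y(t) := e^{t\Delta} \bA, \qquad H(t) := Q(Y(t), Y(t)), \qquad Z(t) := \int_0^t e^{(t-s)\Delta} H(s) \, ds.
\]

\begin{lemma}\label{lem:stochastic}
There is a random variable $R \ge 1$, with $\E R^p \le C_p$ for all $p \ge 1$, such that for all $t \in (0,1]$,
\[
\|Y(t)\|_{(t)} \le C R t^{-\gamma}, \qquad \|Z(t)\|_{(t)} \le C R^2 t^{1/2 - 2\gamma}.
\]
\end{lemma}

\begin{proof}
Let $r, s \in (0,1]$ and $p \ge 2$. By (A) and \eqref{eq:convolution}, for $k, k' \in \{0,1\}$ we have, entry by entry,
\[
\big|\E[\ptl^k Y^a_i(s,x) \, \ptl^{k'} Y^b_j(s,y)]\big| \le C s^{-(k+k')/2} \min\{s^{-2\theta}, |x-y|^{-4\theta}\}.
\]
By (B), it follows that $\|\ptl^k Y(s,x)\|_{L^p(\p)} \le C_p s^{-\theta - k/2}$.

Because the bracket is antisymmetric, each coordinate of $H(s)$ is a fixed linear combination of products $\eta = Y^a_i(s) \, \ptl_l Y^b_j(s)$ with $a \ne b$. For such a product, (C) gives $|\E[\eta(y) \eta(z)]| \le C s^{-1} |y - z|^{-8\theta}$. Since $8\theta < 3$, Fubini's theorem and \eqref{eq:convolution} yield
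\[
\E[(e^{r\Delta} \eta(x))^2] \le C s^{-1} \int q_{2r}(y) |y|^{-8\theta} \, dy \le C s^{-1} r^{-4\theta}.
\]
Now $e^{r\Delta} \eta(x)$ is a bilinear form in $\bA^a_i$ and $\bA^b_j$ with a smooth kernel. The Fourier coefficients of the kernel are summable, and those of $\bA$ are uniformly bounded in $L^{2p}(\p)$ by (A) and (B). So this form is the limit in $L^p(\p)$ of its Fourier truncations. By (B), the $L^p(\p)$ norm of each truncation is at most $C_p$ times its $L^2(\p)$ norm, and this inequality passes to the limit. Hence $\|e^{r\Delta} H(s)(x)\|_{L^p(\p)} \le C_p s^{-1/2} r^{-2\theta}$.

Jensen's inequality gives $\|e^{r\Delta} f\|_\infty^p \le C r^{-3/2} \int |e^{r\Delta/2} f|^p \, dx$. Taking expectations with $f = \bA$ and $f = H(s)$, we obtain
\begin{align*}
(\E \|Y(r)\|_\infty^p)^{1/p} &\le C_p r^{-\theta - 3/(2p)}, \\
(\E \|e^{r\Delta} H(s)\|_\infty^p)^{1/p} &\le C_p s^{-1/2} r^{-2\theta - 3/(2p)}.
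\end{align*}
Set
\[
R := 1 + \int_0^1 r^{\gamma - 1} \|Y(r)\|_\infty \, dr + \int_0^1 r^{2\gamma - 3/2} \int_0^r \|e^{r\Delta} H(s)\|_\infty \, ds \, dr.
\]
By Minkowski's inequality, $\E R^p \le C_p$ whenever $3/(2p) < \gamma - \theta$, and hence for all $p \ge 1$.

Restricting the integrals in $R$ to $r \in [t/4, t/2]$ and using the monotonicity of $\|e^{r\Delta} f\|_\infty$, we get
\[
\|Y(t/2)\|_\infty \le C R t^{-\gamma}, \qquad \int_0^{t/4} \|e^{t\Delta/2} H(s)\|_\infty \, ds \le C R t^{1/2 - 2\gamma}.
\]
The first bound and \eqref{eq:smoothing} prove the claim for $Y$, and therefore $\|H(s)\|_\infty \le C R^2 s^{-2\gamma - 1/2}$. Splitting the integral defining $Z(t)$ at $t/4$ and using \eqref{eq:smoothing} again,
\begin{align*}
\|Z(t)\|_{(t)} &\le C \int_0^{t/4} \|e^{t\Delta/2} H(s)\|_\infty \, ds + C \int_{t/4}^t \sqrt{\frac{t}{t-s}} \, \|H(s)\|_\infty \, ds \\
&\le C R^2 t^{1/2 - 2\gamma}. \qedhere
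\end{align*}
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gff}]
Take $\bA = \bA^n$, and work on the almost sure event $R < \infty$. Let $B$ solve \eqref{eq:deturck} with $B(0) = \bA$, and let $V := B - Y$. For $0 < t < \min\{T^*, 1\}$, put
\[
\rho(t) := \sup_{0 < s \le t} s^{2\gamma - 1/2} \|V(s)\|_{(s)}.
\]
Since $V$ is smooth up to time $0$ and $\gamma > 1/4$, the function $\rho$ is continuous and $\rho(0+) = 0$. By Lemma~\ref{lem:stochastic}, $\|B(s)\|_{(s)} \le C (R + \rho(t)) s^{-\gamma}$ for $s \le t$. We have $V(0) = 0$ and
\[
(\ptl_t - \Delta) V_i = H_i + Q_i(V, B) + Q_i(Y, V) + \sum_j [B_j, [B_j, B_i]].
\]
At time $s \le t$, each of the last three terms has sup norm at most $C (R + \rho(t))^3 s^{-3\gamma}$. As $3\gamma < 1$, Duhamel's formula and \eqref{eq:smoothing} give $\|V(s) - Z(s)\|_{(s)} \le C (R + \rho(t))^3 s^{1 - 3\gamma}$. Using the bound on $Z$ and $1/2 - \gamma > 1/6$, we find a constant $C_0 > 0$ such that
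\[
\rho(t) \le C_0 R^2 + C_0 (R + \rho(t))^3 t^{1/6}.
\]
Let $\tau := (1 + 3 C_0)^{-18} R^{-24}$. If $\rho(t) = 3 C_0 R^2$ for some $t \le \tau$, then the right side is at most $2 C_0 R^2$, which is absurd. By continuity, $\rho(t) < 3 C_0 R^2$ whenever $t \le \tau$ and $t < T^*$. It follows that $T^* > \tau$, and that $\|B(s)\|_{(s)} \le C R^2 s^{-\gamma}$ for $s \le \tau$. In particular, $\|F_{B(s)}\|_\infty \le C R^4 s^{-1}$ for these $s$.

Given any $t > 0$, take $s = \min\{t, \tau\}$. By \eqref{eq:same-orbit} and the monotonicity of the action (Lemma~\ref{lem:curvature}),
\[
\sym(\bX_n(t)) \le \sym(B(s)) \le C R^8 s^{-2} \le C R^{56} (1 + t^{-2}).
\]
The moments of $R$ are bounded uniformly in $n$, so the same holds for $\sym(\bX_n(t))$. By Markov's inequality, Theorem~\ref{thm:main} applies.
\end{proof}

\appendix

\section{Measurability results}\label{sec:measurability}

\begin{proof}[Proof of Lemma~\ref{lem:measurability}]
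(a) An open set $O \subseteq \cX$ is a union of basic open sets, each defined by finitely many of the $W_{\ell,\chi,t}$. Their preimages under $\pi$ form an open cover of the separable metrizable space $\pi^{-1}(O)$, and so have a countable subcover. Since $\pi$ is surjective, $O$ is the union of the corresponding countably many basic sets.

(b) Let $\ell = \ell(n,x,i,j)$ be the square loop of side $1/n$ based at $x$ in the coordinate directions $i \ne j$. Expanding \eqref{eq:holonomy} to second order shows that the holonomy of $A \in \cA$ around $\ell$ is $h = \id + n^{-2} F_{ij}(x) + O(n^{-3})$, uniformly in $x$. Since $|h - \id|^2 = 2(N - \operatorname{Re} \Tr h)$, we obtain the familiar continuum limit of the Wilson action:
\[
\sym(A) = \lim_{n \to \infty} 2n \sum_{x \in (n^{-1}\Z/\Z)^3} \ \sum_{i \ne j} \big(N - \operatorname{Re} W_{\ell(n,x,i,j), \Tr}(A)\big).
\]
So $X \mapsto \sym(X(t))$ is a pointwise limit of a sequence of continuous functions.

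(c) The space $\cA$ is Polish in the $C^\infty$ topology. The $C^k$ distance from $\bA$ to a fixed connection is measurable, being a countable supremum of limits of difference quotients. Hence $\bA$ is a Borel random element of $\cA$. Evaluation at time $0$ is a continuous bijection from the Polish space of smooth solutions of \eqref{eq:YM} on $[0,\infty) \times \T$ onto $\cA$. A continuous bijection between Polish spaces has a Borel inverse \cite[Theorem 15.1]{Kec95}. Composing this inverse with restriction to $t > 0$, and then with $\pi$, proves the claim.
\end{proof}

\end{document}
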